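\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmmain}{Theorem \ref{main}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\id}{\mathrm{id}}

\title{Time-Reversal of Coalescing Flows with Measurable Diffusivity and Critical Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We identify the time-reversal of a coalescing diffusive flow on the circle without assuming any smoothness of its coefficients. If the diffusivity is measurable and uniformly elliptic, and the drift lies in $L^q_tL^p_x$ with $p\ge2$ and $1/p+2/q\le1$, then the reversal is a coalescing flow of diffusions in divergence form. We show that the result fails for every other pair $(p,q)$, and we determine when the reversed paths solve an It\^o equation. The proof rests on a necessary and sufficient condition, valid for every Feller process with continuous paths, for the reversal of its coalescing flow to be the coalescing flow of another such process.
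\end{abstract}

\noindent\textbf{\textit{Keywords---}} Coalescing Flow, Dual Flow, Brownian Web, Siegmund Duality, Divergence Form, Singular Drift

\section{Introduction}

This paper concerns flows of particles on the circle which move independently until they meet and then coalesce. We ask what such a flow looks like when it is run backwards, and how little regularity is needed to answer the question.

Our main result, Theorem \ref{main}, answers it for diffusions with measurable diffusivity and critically singular drift. Theorem \ref{sharp} shows that its range of drifts is exact on the Lebesgue scale. We deduce it from Theorem \ref{general}, which treats arbitrary Feller processes with continuous paths.

The Brownian case goes back to Arratia \cite{A}, and was developed by T\'oth and Werner \cite{TW} and Fontes et al.\ \cite{FINR}. There the reversed flow has the same law as the original. Norris and Turner \cite{NT} introduced the space of continuous weak flows, on which time-reversal is an isometry, and we work in that space. Bell \cite{B} constructed in it the law $\mu^{a,b}$ of the coalescing flow with diffusivity $a(t,x)$ and drift $b(t,x)$. Assuming that $a$ is bounded away from zero and that $a$, $b$ and $a'=\partial_xa$ are Lipschitz in space, he proved that the time-reversal $\hat\mu^{a,b}$ is given by
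\begin{equation}\label{bell}
\hat\mu^{a,b}=\mu^{a^\nu,b^\nu},\qquad a^\nu(t,x)=a(-t,x),\quad b^\nu(t,x)=-b(-t,x)+\tfrac12a'(-t,x).
\end{equation}

All our coefficients are Borel functions on $\RR^2$ with period $1$ in $x$. We call $a>0$ \emph{elliptic} if $a$ and $1/a$ are bounded on bounded time intervals. We write $b\in L^q_tL^p_x$ if $t\mapsto\|b(t,\cdot)\|_{L^p[0,1]}$ is locally in $L^q$, and we set
\[
\BBB=L^2_tL^\infty_x+L^4_tL^2_x .
\]
This class contains $L^q_tL^p_x$ whenever $p\ge2$ and $1/p+2/q\le1$.

\begin{thmmain}
Let $a$ be elliptic and $b\in\BBB$. Then the coalescing diffusive flow $\mu^{a,b}$ exists and is unique, and its time-reversal is the coalescing flow of the unique Feller family with generator
\[
\tfrac12\partial_x\big(a(-t,x)\partial_x\big)-b(-t,x)\partial_x .
\]
\end{thmmain}

By Theorem \ref{ito}, formula \eqref{bell} holds whenever the distribution $a'$ lies in $\BBB$, and in no other case is the reversal a diffusive flow of this class. For bounded $b$, the reversed paths from almost every point solve an It\^o equation with locally integrable drift exactly when $a'$ is a locally integrable function. Under Bell's smoothness assumptions, we also remove the lower bound on $a$ (Corollary \ref{degenerate}).

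Both restrictions on $(p,q)$ are needed. If $1/p+2/q>1$, the reversed flow can branch at a fixed point of space-time. The restriction $p\ge2$ is not explained by scaling. For every $p<2$ there are an elliptic $a$ and a drift $b\in L^\infty_tL^p_x$ which carry every particle around the circle infinitely often in finite time.

The generator can be guessed as follows. The function $u(s,x)=\PP(\phi_{ts}(x)>y)$ solves $\partial_su+\frac12au''+bu'=0$, and it is also the distribution function of the reversed path from $(t,y)$. The density $v=u'$ of that path therefore solves $-\partial_sv=(\frac12av'+bv)'$, which makes sense without differentiating $a$. The harder point is that reversed paths are independent until they meet. We express this property as an identity between determinants, and show that inverting a map simply transposes the matrices involved.

There are several related results on the line. Riabov \cite{R} realises a class of time-homogeneous coalescing flows and their duals as random dynamical systems, under quantitative assumptions on the one-, two- and three-point motions, and characterises the dual motions by an interlacing identity. For unit diffusivity and Lipschitz drift this gives \eqref{bell}; see also \cite{DRS}. Dorogovtsev and Vovchanskyi \cite{DV} note that the proof extends to bounded drift. Yu \cite{Y} obtains the drift $b^\nu$ for the duals of flows of strong solutions driven by white noise, with $C^1$ diffusivity and conditions of Yamada--Watanabe type. We know of no earlier identification of the reversed flow for a diffusivity that is only measurable in time and space.

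Sections \ref{countable} and \ref{flows} construct the coalescing flow of a Feller family. Section \ref{reversal} states the results, and Section \ref{determinants} proves the general criterion. Section \ref{diffusions} studies diffusions with measurable coefficients, Section \ref{mainproof} identifies their reversals, and Section \ref{examples} gives the counterexamples. Analytic estimates are collected in the Appendix. We do not consider the disturbance flows of \cite{NT,B}.

Several of our tools are borrowed. The determinants are those of Karlin and McGregor \cite{KM}. Their connection with Siegmund duality \cite{S} and coalescing flows appears in Warren \cite{W}, Assiotis, O'Connell and Warren \cite{AOW} and Assiotis \cite{As}. Building a flow from countably many paths is the method of \cite{TW,NT,B}, and coalescing flows of time-homogeneous Feller processes are studied by Le Jan and Raimond \cite{LR}. Our addition to the construction is that no quantitative estimate on the paths is needed. Weak uniqueness for bounded $b$ is classical \cite{SV}. Propositions \ref{occupation} and \ref{compact} are one-dimensional versions of results of Krylov \cite{K1}, and Proposition \ref{energy} is the energy method of \cite{LSU}. The counterexample for $p<2$ starts from a variant of the laminate of Dong and Li \cite{DL}. Following \cite{AFS} and addressing a question from \cite{K2}, they used it to disprove parabolic Sobolev estimates for $p\ne2$ and the Aleksandrov estimate for $p<2$. We add a shear, which makes the example uniform in time, and the passage to non-existence of the diffusion.

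\section{Countable Collections of Coalescing Feller Paths}\label{countable}

In this section we define coalescing systems by a martingale problem and then characterise their laws by determinants. Paths take values in $\RR$ and are regarded as lifts of paths on $\RR/\ZZ$.

Let $X$ be the coordinate process on $C(\RR,\RR)$. A \emph{Feller family} is a family $P=(P_{s,x})_{(s,x)\in\RR^2}$ of laws on $C(\RR,\RR)$ with the following properties, where $P_{r,t}f(y)$ denotes the mean of $f(X_t)$ under $P_{r,y}$.
\begin{itemize}
\item[(F1)] Under $P_{s,x}$ we have $X_t=x$ for $t\le s$, and $X+1$ has law $P_{s,x+1}$.
\item[(F2)] The map $(s,x)\mapsto P_{s,x}$ is weakly continuous.
\item[(F3)] Under $P_{s,x}$ we have $\EE(f(X_t)\mid X_u,u\le r)=P_{r,t}f(X_r)$ for $s\le r\le t$ and bounded Borel $f$.
\end{itemize}
By (F2), $P_{r,t}f(y)$ is continuous in $(r,t,y)$ when $f$ is bounded and continuous.

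Put $\chi_\xi(x)=e^{i\xi x}$. A continuous process $(Z_r)_{r\ge s}$ with $Z_s=x$, adapted to a filtration $(\FFF_r)$, is a \emph{$P$-motion} from $(s,x)$ if
\[
M^{\xi,t}_r(Z)=P_{r,t}\chi_\xi(Z_r),\qquad s\le r\le t,
\]
is a martingale for all $\xi$ and $t$. Equivalently, $Z$ is Markov in $(\FFF_r)$ with transition operators $P_{r,t}$.

Let $E=((s_k,x_k))_k$ be a finite or infinite sequence in $\RR^2$, and let $Z^k$ be a continuous adapted process started from $(s_k,x_k)$. Set
\[
T^{jk}=\inf\{t\ge s_j\vee s_k:Z^j_t-Z^k_t\in\ZZ\}.
\]
The collection is \emph{coalescing} if each $Z^j-Z^k$ is almost surely constant on $[T^{jk},\infty)$. A \emph{$P$-system} is a coalescing collection of $P$-motions in which $M^{\xi,t}(Z^j)$ and $M^{\eta,t}(Z^k)$ have zero covariation up to time $T^{jk}$, for all $j\neq k$ and all $\xi,\eta,t$.

Call $\xi\in\RR^n$ \emph{admissible} if $\xi_j-\xi_k\in2\pi\ZZ$ for all $j,k$. We consider the following property of a collection.
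\begin{itemize}
\item[(K)] For any $n\ge1$ of the paths, relabelled $Z^1,\dots,Z^n$, any admissible $\xi$ and any $t$, the process $\det\big[P_{r,t}\chi_{\xi_j}(Z^k_r)\big]_{j,k\le n}$ is a martingale for $\max_k s_k\le r\le t$.
\end{itemize}
Since $P_{r,t}\chi_{\xi_j}(y+1)=e^{i\xi_1}P_{r,t}\chi_{\xi_j}(y)$ for every $j$, this determinant vanishes when two of the paths agree modulo $1$.

\begin{prop}\label{system}
For every $E$ there is a $P$-system started from $E$. Every $P$-system satisfies {\rm(K)}. All coalescing collections started from $E$ which satisfy {\rm(K)} have the same law $\mu^P_E$.
\end{prop}

\begin{proof}
Take independent paths $X^k$ with laws $P_{s_k,x_k}$. Let $Z^k$ follow $X^k$ until it first agrees modulo $1$ with some $Z^j$, $j<k$, which has already started. Afterwards let it follow the corresponding integer translate of $Z^j$, using the least such $j$. By induction the collection is coalescing. On each of finitely many stochastic intervals, $Z^k$ equals $X^l+m$ for some label $l$ and integer $m$, and there $dM^{\xi,t}(Z^k)=e^{i\xi m}dM^{\xi,t}(X^l)$. Two paths have different labels until they meet, and independent continuous martingales have zero covariation. So this is a $P$-system.

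Given $n$ paths of a $P$-system, let $\tau$ be the first time, once all have started, at which two agree modulo $1$. Up to $\tau$, each term of the determinant in (K) is a product of bounded continuous martingales with zero covariations, so it is a martingale by It\^o's formula. From $\tau$ onwards the determinant is zero. This proves (K).

For uniqueness it suffices to treat $n$ paths on their canonical space. Property (K) is determined by countably many bounded continuous martingales. It is therefore inherited by regular conditional laws at stopping times \cite[Theorem 1.2.10]{SV}, as is coalescence. Conditioning at the successive starting times, we may assume that all the paths start together. We use induction on $n$. For $n=1$, (K) says that $Z^1$ is a $P$-motion. For $n\ge2$ we may assume that the starting points are distinct modulo $1$. After relabelling and integer translations, $Z=(Z^1,\dots,Z^n)$ then starts in
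\[
W=\{y\in\RR^n:y_1<\dots<y_n<y_1+1\}.
\]
It lies in $W$ before $\tau$ and in $\partial W$ from $\tau$ onwards. With $D_\xi(y)=\det[e^{i\xi_jy_k}]$, property (K) gives
\begin{equation}\label{killed}
\EE\big(D_\xi(Z_t)1_{\{t<\tau\}}\mid\FFF_r\big)=\det\big[P_{r,t}\chi_{\xi_j}(Z^k_r)\big].
\end{equation}

A finite measure $m$ on $W$ is determined by the integrals $\int D_\xi\,dm$ with $\xi$ admissible. Indeed, these equal $\int e^{i\xi\cdot y}\,dm^a$, where $m^a=\sum_\pi\mathrm{sgn}(\pi)\pi_*m$ and $\pi$ runs over the permutations of the coordinates. The functions $e^{i\xi\cdot y}$ with $\xi$ admissible are exactly the characters of $\RR^n/\Lambda$, where $\Lambda=\{k\in\ZZ^n:\sum_j k_j=0\}$. So they determine the image of $m^a$ in $\RR^n/\Lambda$. The sets $\pi W$ are disjoint. The quotient map is injective on their union, because all the differences $y_j-y_k$ lie in $(-1,1)$ there, while a non-zero element of $\Lambda$ changes some difference by at least $2$. Hence $m$ is determined.

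By \eqref{killed}, the process killed at $\tau$ is thus Markov, with a transition function determined by $P$. By continuity, this determines the law of the process stopped at $\tau$. After $\tau$ there are at most $n-1$ distinct paths modulo $1$, and their conditional law is determined by the induction hypothesis.
\end{proof}

\section{Existence and Uniqueness of Coalescing Flows}\label{flows}

We first recall the state space of \cite{NT}. Let $\DDD$ be the set of pairs $f=\{f^-,f^+\}$ consisting of the left- and right-continuous versions of a non-decreasing function with $f(x+1)=f(x)+1$. Convergence in $\DDD$ is convergence at the continuity points of the limit. A \emph{continuous weak flow} is a family $\phi=(\phi_{ts}:s<t)$ in $\DDD$ such that
\[
\phi^-_{tr}\circ\phi^-_{rs}\le\phi^-_{ts}\le\phi^+_{ts}\le\phi^+_{tr}\circ\phi^+_{rs},\qquad s<r<t,
\]
and $\phi_{ts}\to\id$ as $s\uparrow t$ and as $t\downarrow s$. We set $\phi_{tt}=\id$.

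We use the following facts from \cite{NT}. The continuous weak flows form a Polish space $C^\circ(\RR,\DDD)$, whose Borel $\sigma$-algebra is generated by the maps $\phi\mapsto\phi^+_{ts}(x)$ with $s,t,x$ rational. For each such flow, $(s,t)\mapsto\phi_{ts}$ is continuous on $\{s\le t\}$. In particular $\|\phi_{ts}-\id\|_\infty\to0$ as $t-s\to0$, uniformly on bounded time intervals.

For $e=(s,x)$, let $Z^e_t=\phi^+_{ts}(x)$ be the path from $e$, and let $\FFF_t=\sigma(\phi_{rs}:s<r\le t)$. We have
\begin{equation}\label{sandwich}
\phi^-_{tr}(Z^e_r)\le Z^e_t\le\phi^+_{tr}(Z^e_r),\qquad s\le r\le t.
\end{equation}
The upper bound is part of the definition. For the lower bound, let $x'\downarrow x$ in $\phi^-_{ts}(x')\ge\phi^-_{tr}(\phi^-_{rs}(x'))\ge\phi^-_{tr}(Z^e_r)$. It follows that the paths of a flow are equicontinuous on bounded time intervals.

\begin{prop}\label{coalesce}
If all the paths of a random continuous weak flow are $P$-motions, then they are coalescing.
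\end{prop}

\begin{proof}
Let $e=(s,x)$ and $e'=(s',x')$ with $s\le s'$. By \eqref{sandwich}, $Z^e\le Z^{e'}$ on $[s',\infty)$ if $Z^e_{s'}\le x'$, and $Z^e\ge Z^{e'}$ there otherwise. With $g=\arctan$, consider the bounded continuous martingale $N_r=P_{r,t}g(Z^e_r)-P_{r,t}g(Z^{e'}_r)$. The sign of $N_t$ is fixed at time $s'$, and $N$ vanishes at the first time $\sigma$ at which $Z^e=Z^{e'}$. Optional stopping gives $\EE(|N_t|;\sigma\le t)=0$, so the paths agree after $\sigma$. Now apply this to the integer translates of $Z^{e'}$, which are also paths of the flow.
\end{proof}

\begin{thm}\label{exists}
For every Feller family $P$ there is a unique law $\mu^P$ on $C^\circ(\RR,\DDD)$ under which every countable collection of paths is a $P$-system. Under $\mu^P$, we have $\phi^-_{ts}(x)=\phi^+_{ts}(x)$ almost surely for each $s,t,x$, and $(\phi_{ut}:u>t\ge s)$ is independent of $\FFF_s$ for each $s$.
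\end{thm}

We call $\mu^P$ the \emph{coalescing flow} of $P$.

\begin{proof}
The paths from $\QQ^2$ must have law $\mu^P_{\QQ^2}$, and they generate the Borel $\sigma$-algebra. This gives uniqueness. For existence, let $\Gamma=(z^e:e\in\QQ^2)$ be a $P$-system. Its paths do not cross, and $z^{(s,x+1)}=z^{(s,x)}+1$.

Firstly, we show that $\Gamma$ is almost surely equicontinuous on $[-T,T]$ for each integer $T$. Fix $\epsilon$ with $1/\epsilon$ a positive integer, fix $x\in\epsilon\ZZ$, and put $t_i=i2^{-n}$. Let $B_i$ be the event that the path from $(t_i,x)$ exceeds $x+3\epsilon$ by time $t_{i+1}$. We claim that
\begin{equation}\label{nofast}
\sum_{i:\,-T\le t_i<T}\PP(B_i)\to0\qquad\text{as }n\to\infty.
\end{equation}
By (F2), the laws $P_{s,x+\epsilon}$ with $|s|\le T$ are tight. So there is $\ell=2^{-n_0}$ such that, for each dyadic $s\in[-T,T]$, the path $z$ from $(s,x+\epsilon)$ stays in $(x,x+2\epsilon)$ during $[s,s+\ell]$ with probability at least $1/2$. For $t_i\in[s,s+\ell)$, let $G_i$ be the event that it stays there during $[s,t_i]$. Then $G_i$ is independent of $B_i$. On $G_i\cap B_i$, the path $z$ is pushed above $x+3\epsilon$ during $[t_i,t_{i+1}]$. These events are therefore disjoint, and
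\[
\frac12\sum_{t_i\in[s,s+\ell)}\PP(B_i)\le\PP\big(|z_t-z_r|>\epsilon\text{ for some }r\in[s,s+\ell],\ t\in[r,r+2^{-n}]\big).
\]
The right side tends to zero because $z$ is continuous. Summing over $2T/\ell$ values of $s$ proves \eqref{nofast}.

The same argument applies to downward movements, and there are finitely many $x$ modulo $1$. So, with probability tending to one, no path from a grid point $(t_i,x)$ moves by more than $3\epsilon$ before time $t_{i+1}$. On this event, any path present at a time $r\in[t_i,t_{i+1}]$ is trapped between two grid paths and moves by at most $7\epsilon$ during $[r,t_{i+1}]$. The modulus of continuity of $\Gamma$ at scale $2^{-n}$ is then at most $14\epsilon$. As the modulus is monotone in the scale, it tends to zero almost surely.

Secondly, we define the flow. For real $s$, let $D_s$ be the set of positions at time $s$ of the paths of $\Gamma$ which have started by then. It is dense, by equicontinuity. By coalescence, $z_s\mapsto z_t$ defines a non-decreasing map $g_{ts}:D_s\to D_t$, and $g_{tr}\circ g_{rs}=g_{ts}$. Let $\phi^\pm_{ts}$ be the right and left limits of $g_{ts}$. Letting $y\downarrow x$ through $D_s$ in $g_{ts}(y)\le\phi^+_{tr}(g_{rs}(y))$ gives $\phi^+_{ts}\le\phi^+_{tr}\circ\phi^+_{rs}$, and the inequality for $\phi^-$ is symmetric. Equicontinuity now shows that $\phi\in C^\circ(\RR,\DDD)$.

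Finally, we identify its paths. By Proposition \ref{system}, we may suppose that $\Gamma$ is part of a $P$-system which also contains paths from any given countable set of points. Let $e=(s,x)$ be one of these. As paths do not cross, $\phi^-_{ts}(x)\le z^e_t\le\phi^+_{ts}(x)$. Choose rational points $e_n=(r_n,y_n)\to e$ with $r_n\le s$, $y_n>x$ and $\PP(z^{e_n}_s>x)\to1$. On the event $z^{e_n}_s>x$ we have $\phi^+_{ts}(x)\le z^{e_n}_t$, so (F2) gives
\[
\EE\arctan\phi^+_{ts}(x)\le\lim_n\EE\arctan z^{e_n}_t=\EE\arctan z^e_t .
\]
Hence $\phi^+_{ts}(x)=z^e_t$ almost surely, and likewise for $\phi^-$. Every countable collection of paths of $\phi$ thus has the law of a $P$-system. The martingale properties extend to $(\FFF_t)$ by a monotone class argument. Paths started at or after time $s$ remain a $P$-system after conditioning on an event of $\FFF_s$, so Proposition \ref{system} gives the independence.
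\end{proof}

\section{Time Reversal}\label{reversal}

In this section we give the remaining definitions and state our results. The inverse of $f\in\DDD$ is given by
\[
(f^{-1})^-(y)=\sup\{x:f^+(x)<y\},\qquad (f^{-1})^+(y)=\inf\{x:f^-(x)>y\}.
\]
The \emph{time-reversal} of $\phi$ is $\hat\phi_{ts}=\phi^{-1}_{-s,-t}$. This defines an isometry of $C^\circ(\RR,\DDD)$ \cite{NT}, and we write $\hat\mu$ for the image of a law $\mu$.

A \emph{solution} from $(s,x)$ of
\begin{equation}\label{sde}
dX_t=b(t,X_t)\,dt+\sqrt{a(t,X_t)}\,dW_t
\end{equation}
is a continuous adapted process, in any filtration, with $X_s=x$ and $\int_s^t|b(r,X_r)|dr<\infty$ for all $t$, such that $M_t=X_t-x-\int_s^tb(r,X_r)dr$ is a local martingale with quadratic variation $\int_s^ta(r,X_r)dr$. A \emph{coalescing diffusive flow} $\mu^{a,b}$ is a law on $C^\circ(\RR,\DDD)$ under which each $Z^e$ is a solution in $(\FFF_t)$, and the martingale parts of any two paths have zero covariation until the paths meet modulo $1$, and covariation $a(r,Z^e_r)dr$ afterwards. By It\^o's product rule, this is the martingale problem of \cite[Theorem 3.1]{B}.

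For $\theta\in\RR$, let $L^2_\theta$ be the space of locally square integrable functions with $h(x+1)=e^{i\theta}h(x)$, and let $H^{\pm1}_\theta$ be the corresponding Sobolev spaces. Norms are taken over one period. A \emph{weak solution} of a parabolic equation on $[s,t]$ is a distributional solution which lies in $L^\infty([s,t];L^2_\theta)\cap L^2([s,t];H^1_\theta)$ and is weakly continuous in time. A Feller family $Q$ has \emph{generator} $\frac12\partial_x(\alpha\partial_x)+\beta\partial_x$ if, for all $\theta$, all $s<t$ and all continuous $h\in L^2_\theta$, the function $w(r,x)=Q_{r,t}h(x)$ is a weak solution on $[s,t]$ of
\[
\partial_rw+\tfrac12(\alpha w')'+\beta w'=0 .
\]

\begin{thm}\label{main}
Let $a$ be elliptic and $b\in\BBB$. Then the coalescing diffusive flow $\mu^{a,b}$ exists and is unique, and its time-reversal is the coalescing flow of the unique Feller family with generator
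\[
\tfrac12\partial_x\big(a(-t,x)\partial_x\big)-b(-t,x)\partial_x .
\]
\end{thm}

We will deduce this from the following criterion.

\begin{thm}\label{general}
For a Feller family $P$, the following are equivalent.
\begin{itemize}
\item[(i)] There is a Feller family $Q$ with $\hat\mu^P=\mu^Q$.
\item[(ii)] For all $s<t$ and all $y$, we have $P_{s,x}(X_t=y)=0$ for almost every $x$.
\item[(iii)] There is a Feller family $Q$ such that, for all $s<t$,
\begin{equation}\label{siegmund}
Q_{-t,y}(X_{-s}<x)=P_{s,x}(X_t>y)\qquad\text{for almost every }(x,y).
\end{equation}
\end{itemize}
The families in {\rm(i)} and {\rm(iii)} are then unique and equal.
\end{thm}

No non-degeneracy is assumed here, so the theorem also covers flows on the line. Suppose that $P$ satisfies (F1)--(F3) apart from periodicity, and that for all $T$ and $R$ we have $\sup_{|s|\le T}P_{s,x}(\inf_{t\le T}|X_t|\le R)\to0$ as $|x|\to\infty$. Identifying $\RR$ smoothly with $(0,1)$, and keeping paths from integers constant, turns $P$ into a Feller family on the circle.

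The next result determines the scope of \eqref{bell}. In it, $a'$ is the distributional derivative.

\begin{thm}\label{ito}
Let $a$ be elliptic and $b\in\BBB$.
\begin{itemize}
\item[(a)] We have $\hat\mu^{a,b}=\mu^{\alpha,\beta}$ for some elliptic $\alpha$ and some $\beta\in\BBB$ if and only if $a'\in\BBB$.
\item[(b)] Suppose that $b\in L^\infty_tL^\infty_x$. Then $a'\in L^1_tL^1_x$ if and only if there are an elliptic $\alpha$ and a $\beta\in L^1_tL^1_x$ such that, for every $s$ and almost every $y$, the reversed path from $(s,y)$ solves \eqref{sde} with coefficients $(\alpha,\beta)$.
\end{itemize}
In both cases $(\alpha,\beta)=(a^\nu,b^\nu)$ almost everywhere.
\end{thm}

The last result shows that Theorem \ref{main} covers exactly the right Lebesgue exponents.

\begin{thm}\label{sharp}
Let $p,q\in[1,\infty]$.
\begin{itemize}
\item[(a)] If $p\ge2$ and $1/p+2/q\le1$, then $L^q_tL^p_x\subset\BBB$.
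\item[(b)] If $1/p+2/q>1$, there is $b\in L^q_tL^p_x$ such that the solutions of \eqref{sde} with $a\equiv1$ form a Feller family $P$, but $\hat\mu^P$ is not the coalescing flow of any Feller family.
\item[(c)] If $p<2$, there are an elliptic $a$ and a drift $b\in L^\infty_tL^p_x$ such that \eqref{sde} has no solution from any $(s,x)$ with $s<0$.
\end{itemize}
\end{thm}

\section{Proof of Theorem \ref{general} using Determinants}\label{determinants}

For a random element $\psi$ of $\DDD$, an admissible $\xi\in\RR^n$ and $x\in\RR^n$, put
\[
\Delta_\psi(\xi;x)=\EE\det\big[e^{i\xi_j\psi^+(x_k)}\big]-\det\big[\EE e^{i\xi_j\psi^+(x_k)}\big].
\]
We say that $\psi$ has \emph{no fixed jumps} if $\psi^-(x)=\psi^+(x)$ almost surely for each $x$.

\begin{prop}\label{transpose}
If $\Delta_\psi\equiv0$ and $\psi^{-1}$ has no fixed jumps, then $\Delta_{\psi^{-1}}\equiv0$.
\end{prop}

\begin{proof}
For $f\in\DDD$ and real numbers $\xi,\eta$ with $\xi-\eta\in2\pi\ZZ$, let
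\[
A_f(\xi,\eta)=\int_0^1e^{i(\xi f(x)-\eta x)}dx .
\]
The graph of $f$, with its jumps filled in, is a Lipschitz curve invariant under translation by $(1,1)$. The function $e^{i(\xi y-\eta x)}$ is also invariant under this translation. Its differential therefore integrates to zero over one period of the curve, which says that
\begin{equation}\label{parts}
\eta A_f(\xi,\eta)=\xi A_{f^{-1}}(-\eta,-\xi).
\end{equation}
Now let $\xi,\eta\in(\theta+2\pi\ZZ)^n$ with $\theta\notin2\pi\ZZ$. Since a determinant is linear in each column,
\[
\int_{[0,1]^n}\Delta_\psi(\xi;x)e^{-i\eta\cdot x}dx=\EE\det\big[A_\psi(\xi_j,\eta_k)\big]-\det\big[\EE A_\psi(\xi_j,\eta_k)\big].
\]
Applying \eqref{parts} to every entry and transposing, we get
\[
\prod_k\eta_k\int_{[0,1]^n}\Delta_\psi(\xi;x)e^{-i\eta\cdot x}dx=\prod_j\xi_j\int_{[0,1]^n}\Delta_{\psi^{-1}}(-\eta;y)e^{i\xi\cdot y}dy .
\]
The left side is zero and no $\xi_j$ is zero. As $\xi$ varies, the functions $e^{i\xi\cdot y}$ form an orthonormal basis of $L^2([0,1]^n)$. So $\Delta_{\psi^{-1}}(-\eta;\cdot)$ vanishes almost everywhere on $[0,1]^n$. It is continuous, because $\psi^{-1}$ has no fixed jumps, and integer translations multiply it by constants. Hence it vanishes everywhere. The case $\theta\in2\pi\ZZ$ follows by continuity in $\eta$.
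\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $\phi$ have law $\mu^P$. The events $\hat\phi^+_{-s,-t}(y)<x$ and $\phi^-_{ts}(x)>y$ coincide, so
\begin{equation}\label{onepoint}
\PP\big(\hat\phi^+_{-s,-t}(y)<x\big)=P_{s,x}(X_t>y).
\end{equation}
Thus (i) implies (iii), with the same $Q$. The jump of $\hat\phi_{-s,-t}$ at $y$ is the Lebesgue measure of $\{x:\phi^+_{ts}(x)=y\}$. By Fubini's theorem, (ii) therefore says that the maps $\hat\phi_{ts}$ have no fixed jumps.

Assume (iii). By \eqref{onepoint}, for almost every $y$ the variable $\hat\phi^+_{-s,-t}(y)$ has the law of $X_{-s}$ under $Q_{-t,y}$. Approach an arbitrary $y$ through such points from either side. By (F2), both $\hat\phi^-_{-s,-t}(y)$ and $\hat\phi^+_{-s,-t}(y)$ have this law. As they are ordered, they are almost surely equal. This proves (ii) and shows that $Q$ is unique.

Finally assume (ii). Let $\hat Z^e$ and $\hat\FFF_t$ be the paths and the filtration of $\hat\phi$. Let $Q_e$ be the law of $\hat Z^e$, extended as a constant before its starting time. Property (F1) is clear. Suppose that $e_n=(s_n,y_n)\to e=(s,y)$. For rational $t>s$ we have $\hat\phi_{ts_n}\to\hat\phi_{ts}$, and $y$ is almost surely a continuity point of the limit, so $\hat Z^{e_n}_t\to\hat Z^e_t$. By equicontinuity, $\hat Z^{e_n}\to\hat Z^e$ locally uniformly, almost surely. This gives (F2).

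Let $s\le r<t$. By Theorem \ref{exists}, $\hat\phi_{tr}$ is independent of $\hat\FFF_r$. It has no fixed jumps, so it is almost surely continuous at $\hat Z^e_r$, and \eqref{sandwich} gives
\begin{equation}\label{compose}
\hat Z^e_t=\hat\phi^+_{tr}(\hat Z^e_r)\qquad\text{almost surely}.
\end{equation}
Hence $Q$ satisfies (F3) and each $\hat Z^e$ is a $Q$-motion. By Proposition \ref{coalesce}, these paths are coalescing.

Property (K), applied to paths of $\phi$ started at time $-t$, gives $\Delta_{\phi_{-r,-t}}\equiv0$. Proposition \ref{transpose} then gives $\Delta_{\hat\phi_{tr}}\equiv0$. Combining this with \eqref{compose} and independence,
\[
\EE\Big(\det\big[\chi_{\xi_j}(\hat Z^{e_k}_t)\big]\Bigm|\hat\FFF_r\Big)=\det\big[Q_{r,t}\chi_{\xi_j}(\hat Z^{e_k}_r)\big]
\]
for any paths started by time $r$. This is (K) for $Q$. By Proposition \ref{system}, the paths of $\hat\phi$ from $\QQ^2$ have law $\mu^Q_{\QQ^2}$, and so $\hat\mu^P=\mu^Q$.
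\end{proof}

\section{Diffusions with Measurable Coefficients}\label{diffusions}

In this section and the next, $a$ is elliptic and $b=b_1+b_2$ with $b_1\in L^2_tL^\infty_x$ and $b_2\in L^4_tL^2_x$. In particular $b\in L^2_tL^2_x$. We write $a_*$ and $a^*$ for the lower and upper bounds of $a$ on the time interval in use. We show here that \eqref{sde} defines a Feller family which satisfies condition (ii) of Theorem \ref{general}.

Write $\langle h,g\rangle=\int_0^1hg\,dx$ for the bilinear pairing between the spaces with indices $\theta$ and $-\theta$. Let $\Pi_N$ be the projection onto the modes $\chi_\xi$ with $|\xi|\le N$. On $[s,t]$ we consider the adjoint pair of equations
\begin{align}
\partial_rw&=\AAA_rw+F,& w(s)&=h,& \AAA_rw&=\tfrac12(aw')'-bw',\label{weq}\\
-\partial_rv&=J',& v(t)&=g,& J&=\tfrac12av'+bv,\label{veq}
\end{align}
where $h\in L^2_\theta$, $F\in L^2([s,t];H^{-1}_\theta)$ and $g\in L^2_{-\theta}$. Proposition \ref{energy} says that both have unique weak solutions, that $J\in L^2_tL^2_x$, and that
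\begin{gather}
R_N:=\tfrac12a\Pi_Nv'+b\Pi_Nv-\Pi_NJ\to0\quad\text{in }L^2_tL^2_x,\label{remainder}\\
\langle w(t),g\rangle=\langle h,v(s)\rangle+\int_s^t\langle F(r),v(r)\rangle\,dr.\label{pairing}
\end{gather}

\begin{prop}\label{wellposed}
Equation \eqref{sde} has a solution from every point, and it is unique in law. These laws form a Feller family $P=P^{a,b}$, and $\mu^P$ is the unique coalescing diffusive flow $\mu^{a,b}$. If $g=\chi_\xi$ and $f'=g$, then the solution of \eqref{veq} is $v(r)=(P_{r,t}f)'$.
\end{prop}

\begin{proof}
Existence follows by mollifying $a$ and $b$ and applying Proposition \ref{compact}. With $f$ and $g$ as in the statement, let $v$ solve \eqref{veq}, and for $N\ge|\xi|$ put
\[
u(r)=f+\int_r^tJ(\tau)\,d\tau,\qquad u_N(r)=f+\int_r^t\Pi_NJ(\tau)\,d\tau .
\]
Then $u'=v$ and $u_N'=\Pi_Nv$. As $u(r)-f$ is bounded in $H^1_\xi$, we have $u_N\to u$ uniformly. The function $u_N-f$ is a finite sum of modes with absolutely continuous coefficients, and $\partial_ru_N+\frac12au_N''+bu_N'=R_N$. So, for any solution $X$ from $(s,x)$ with martingale part $M$, It\^o's formula gives
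\[
u_N(r,X_r)=u_N(s,x)+\int_s^r\Pi_Nv(\tau,X_\tau)\,dM_\tau+\int_s^rR_N(\tau,X_\tau)\,d\tau .
\]
The last term tends to zero in $L^1$, by \eqref{remainder} and Proposition \ref{occupation}. Also $\Pi_Nv\to v$ in $L^2([s,t];H^1_\xi)$, and hence in $L^2_tL^\infty_x$. Therefore
\begin{equation}\label{represent}
u(r,X_r)=u(s,x)+\int_s^rv(\tau,X_\tau)\,dM_\tau ,
\end{equation}
and this is a square integrable martingale.

It follows that $\EE(f(X_t)\mid\FFF_r)=u(r,X_r)$, where $u$ does not depend on the solution. Taking $f=\chi_\xi/(i\xi)$ for all $\xi\neq0$ gives uniqueness in law and (F3), and shows that every solution is a $P$-motion in its filtration. Uniqueness gives (F1) and, with Proposition \ref{compact}, (F2). We also get $u(r)=P_{r,t}f$ for every $\xi$, which is the last assertion.

In a coalescing diffusive flow the paths are thus $P$-motions. They coalesce by Proposition \ref{coalesce}, and by \eqref{represent} the martingales $M^{\xi,t}$ of two paths have zero covariation until the paths meet. So the flow has law $\mu^P$. Conversely, under $\mu^P$ each path has the law of a solution and is Markov in $(\FFF_t)$, so it is a solution in that filtration. The covariations can be read off from the construction in Proposition \ref{system}.
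\end{proof}

\begin{prop}\label{noatoms}
We have $P^{a,b}_{s,x}(X_t=y)=0$ for all $s<t$ and all $x,y$.
\end{prop}

\begin{proof}
For a solution from $(t-\ell,z)$, let $B=\EE\int_{t-\ell}^t|b(r,X_r)|dr$. Let $\epsilon(\ell)$ be the sum of the norms of $b_1$ in $L^2_tL^\infty_x$ and of $b_2$ in $L^4_tL^2_x$, both taken over $[t-\ell,t]$. Then $\epsilon(\ell)\to0$ as $\ell\to0$. By Proposition \ref{occupation}, $B$ is finite and
\[
B\le\epsilon(\ell)\ell^{1/2}+C\epsilon(\ell)\ell^{1/4}(\ell^{1/2}+B)^{1/2}.
\]
Hence $B=o(\ell^{1/2})$, uniformly in $z$.

Suppose that $P_{s,x}(X_t=y)>0$. By continuity, this event is determined by the path strictly before time $t$. L\'evy's zero-one law then provides $\ell_n\to0$ and $z_n$ with $P_{t-\ell_n,z_n}(X_t=y)\to1$. Under these laws, $\ell_n^{-1/2}M_t$ has variance at least $a_*$ and bounded fourth moment. By the bound on $B$, its difference from the constant $\ell_n^{-1/2}(y-z_n)$ tends to zero in probability. These constants are thus bounded, and by uniform integrability the variance tends to zero. This is a contradiction.
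\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{ito}}\label{mainproof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{wellposed} and \ref{noatoms} and Theorem \ref{general}, the flow exists and is unique, and $\hat\mu^{a,b}=\mu^Q$ for a Feller family $Q$. It remains to find the generator of $Q$.

Let $g=\chi_\xi\in L^2_{-\theta}$ and $f'=g$, and put $\psi=\phi_{ts}$. For $x_1<x_2$,
\[
f(\psi^+(x_2))-f(\psi^+(x_1))=\int_\RR g(y)1_{\{x_1<\psi^{-1}(y)\le x_2\}}\,dy .
\]
By Proposition \ref{wellposed}, the mean of the left side is $\int_{x_1}^{x_2}v(s,x)dx$. So $v(s,x)dx$ is the mean of the image of $g(y)dy$ under $\psi^{-1}=\hat\phi_{-s,-t}$. Let $h\in L^2_\theta$ be bounded and Borel. Integrating $h1_{[0,1)}$ against this measure, and folding the $y$-integral onto one period, gives
\begin{equation}\label{density}
\langle h,v(s)\rangle=\langle Q_{-t,-s}h,g\rangle .
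\end{equation}
Let $w$ solve \eqref{weq} with $F=0$. Comparing \eqref{density} with \eqref{pairing} for all modes $g$, we find that $w(t)=Q_{-t,-s}h$ almost everywhere, for every $t>s$. After the change of variable $t\mapsto-t$, this says that $Q$ has the stated generator. Uniqueness of weak solutions and (F2) show that no other Feller family has it.
\end{proof}

Let $v^t_1$ be the solution of \eqref{veq} with $g\equiv1$. By \eqref{density}, $v^t_1(r)$ is the density of $\phi^{-1}_{tr}(U)$ modulo $1$, where $U$ is uniform on $[0,1]$ and independent of $\phi$.

\begin{prop}\label{criterion}
Let $\alpha$ be elliptic and let $\beta\in L^1_tL^1_x$ satisfy
\begin{equation}\label{integrable}
\int_s^t\int_0^1|\beta(-r,x)|\,v^t_1(r,x)\,dx\,dr<\infty\qquad\text{for all }s<t.
\end{equation}
Then the reversed path from $(-t,y)$ solves \eqref{sde} with coefficients $(\alpha,\beta)$, for every $t$ and almost every $y$, if and only if $\alpha=a^\nu$ and $\beta=b^\nu$ as distributions.
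\end{prop}

\begin{proof}
Let $h=\chi_{2\pi}$ and $k(r,x)=\frac12\alpha(-r,x)h''(x)+\beta(-r,x)h'(x)$. For $r\le t$ put $Y_r=\hat\phi^+_{-r,-t}(y)$, and set
\[
N_s=h(Y_s)-h(y)-\int_s^tk(r,Y_r)\,dr,\qquad\Theta_{s,t}(y)=\EE N_s .
\]
By \eqref{integrable}, $\EE\int_s^t|k(r,Y_r)|dr$ is integrable over $y\in[0,1]$. So it is finite for almost every $y$, and $\Theta_{s,t}$ is integrable.

For such $y$, the reversed path is a solution if and only if $N$ is a martingale as $s$ decreases. One direction is It\^o's formula. For the other, $h(Y)$ is then a semimartingale, and hence so is its continuous argument $2\pi Y$. Apply It\^o's formula to $h(Y)$ and compare the finite variation parts. After division by $h'(Y)$, their real and imaginary parts give the drift and the quadratic variation of $Y$.

By the Markov property, for $s<r<t$ the conditional mean of $N_s-N_r$ given $(Y_u:r\le u\le t)$ is $\Theta_{s,r}(Y_r)$. When $y$ is uniform, $Y_r$ has a density. It is enough to test the martingale property at rational times. So the property in the statement holds if and only if $\Theta_{s,t}=0$ almost everywhere for all $s<t$.

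Define
\[
G(r)=\AAA_rh-k(r)=\Big(\tfrac12a'(r)-b(r)-\beta(-r)+\pi i\big(a(r)-\alpha(-r)\big)\Big)h' .
\]
Since $L^1\subset H^{-1}_0$ on the circle, $G(r)\in H^{-1}_0$ for almost every $r$. Separating real and imaginary parts, $G=0$ exactly when $(\alpha,\beta)=(a^\nu,b^\nu)$. Let $v$ solve \eqref{veq} with $g=\chi_\xi$, $\xi\in2\pi\ZZ$. By \eqref{density} we have $|v|\le v^t_1$. Using \eqref{density}, and then \eqref{pairing} with $w\equiv h$ and $F=-\AAA h$, we get
\begin{equation}\label{defect}
\langle\Theta_{s,t},g\rangle=\langle h,v(s)\rangle-\langle h,g\rangle-\int_s^t\langle k,v\rangle\,dr=\int_s^t\langle G(r),v(r)\rangle\,dr .
\end{equation}
So $G=0$ implies that every $\Theta_{s,t}$ vanishes.

Conversely, suppose that every $\Theta_{s,t}$ vanishes. Differentiating \eqref{defect} in $s$ gives $\langle G(r),v(r)\rangle=0$ for almost every $r<t$, for each $t$ and $g$. Let $F(r)=G(r)$ if $\|G(r)\|_{H^{-1}}\le K$, and $F(r)=0$ otherwise. By \eqref{pairing}, the solution of \eqref{weq} with source $F$ and initial value zero vanishes at every time, so $F=0$. Letting $K\to\infty$ gives $G=0$.
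\end{proof}

\begin{proof}[Proof of Theorem \ref{ito}]
(a) Condition \eqref{integrable} holds for every $\beta\in\BBB$, as both factors are square integrable. If $\hat\mu^{a,b}=\mu^{\alpha,\beta}$, then Proposition \ref{criterion} gives $(\alpha,\beta)=(a^\nu,b^\nu)$, and hence $a'\in\BBB$. If $a'\in\BBB$, then $b^\nu\in\BBB$. Propositions \ref{criterion} and \ref{wellposed} give $Q_{s,y}=P^{a^\nu,b^\nu}_{s,y}$ for every $s$ and almost every $y$, and (F2) extends this to every $y$.

(b) Weak solutions of uniformly parabolic equations in divergence form with bounded measurable coefficients are locally bounded \cite{AS}. This applies to $v^t_1$ up to time $t$, because we can continue it as the constant $1$ beyond $t$, with $b$ replaced by $0$ there. So \eqref{integrable} holds for every $\beta\in L^1_tL^1_x$, and Proposition \ref{criterion} gives the result.
\end{proof}

Theorem \ref{general} also allows the diffusivity to vanish.

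\begin{cor}\label{degenerate}
Suppose that $a\ge0$, and that $a$, $a'$ and $b$ are bounded on bounded time intervals and $L$-Lipschitz in space. Then the solutions of \eqref{sde} with coefficients $(a,b)$ and $(a^\nu,b^\nu)$ form Feller families $P$ and $Q$, and $\hat\mu^P=\mu^Q$.
\end{cor}

\begin{proof}
Since $a\ge0$, Taylor's formula gives $|a'|^2\le2La$. So the functions $\sqrt{a+\epsilon}$, $\epsilon\ge0$, are uniformly Lipschitz in space. By the usual Gronwall estimates, $P$ and $Q$ are Feller families, and they are the weak limits of the families obtained on replacing $a$ by $a+\epsilon$. Those families satisfy \eqref{siegmund}, by Theorems \ref{ito}(a) and \ref{general}. Each one-dimensional law has only countably many atoms, so \eqref{siegmund} passes to the limit for almost every $(x,y)$. Theorem \ref{general} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{examples}

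\begin{proof}[Proof of part (a)]
Decreasing $q$, we may assume that $1/p+2/q=1$. The cases $p=2$ and $p=\infty$ are immediate. Otherwise put $\lambda(t)=\|b(t)\|_p^{q/2}$, $b_1=b1_{\{|b|\le\lambda\}}$ and $b_2=b-b_1$. Then $\|b_1(t)\|_\infty^2\le\|b(t)\|_p^q$ and
\[
\|b_2(t)\|_2^4\le\lambda(t)^{4-2p}\|b(t)\|_p^{2p}=\|b(t)\|_p^q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of part (b)]
Choose $\gamma\in(0,1/2)$ with $\gamma(1+1/p)-1>-1/q$, and $t_0>0$ with $t_0^\gamma<1/2$. For $|x|\le1/2$, let $b(t,x)=x/t$ if $-t_0<t<0$ and $|x|\le|t|^\gamma$, and $b(t,x)=0$ otherwise. Then $\|b(t)\|_p\le2|t|^{\gamma(1+1/p)-1}$, so $b\in L^q_tL^p_x$.

The drift is bounded before each time $-\delta<0$, it vanishes after time $0$, and $\|b(t)\|_\infty$ is integrable. So solutions exist and are unique in law. Switching off the drift after time $-\delta$ changes each path by at most $\delta^\gamma/\gamma$. The solutions are therefore uniform limits of Feller families, and so form a Feller family $P$.

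Let $-t_0<s<0$ and $|x|\le\frac12|s|^\gamma$. Until it leaves the region $|X_t|<|t|^\gamma$, the solution from $(s,x)$ equals $xt/s+B_t$, where $B$ is a Brownian bridge from $0$ to $0$ on $[s,0]$. We have $|xt/s|\le\frac12|t|^\gamma$. By scaling and H\"older continuity, $\sup_{s\le t<0}|B_t|/|t|^\gamma$ is distributed as $|s|^{1/2-\gamma}$ times a fixed finite random variable. Hence, for $s$ close to $0$, we have $P_{s,x}(X_0=0)>0$ for all such $x$. So condition (ii) of Theorem \ref{general} fails.
\end{proof}

For part (c), we use the diffusivity to concentrate the particle on a small set, and we put the drift on that set.

\begin{prop}\label{block}
Let $1<p<2$. There is $m>1$ such that, for every interval $I=[t_0,t_1]$ with $t_0<t_1$, there are smooth coefficients on $I\times\RR$ with
\[
1<a<2m^2,\qquad b\ge0,\qquad\sup_{t\in I}\|b(t)\|_p\le1,
\]
which equal $(m,0)$ near the ends of $I$ and satisfy
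\[
P^{a,b}_{t_0,x}\Big(\int_Ib(t,X_t)\,dt\ge1\Big)\ge\frac1{32}\qquad\text{for all }x.
\]
\end{prop}

\begin{proof}
As $p<2$, we can choose $\lambda\in(0,1/2)$ with $2\lambda^{2(1-1/p)}>1$, and then $m>1$ with $(m-1)/(2m-1)>\lambda$. Let $\CCC=\{(\rho,\sigma):0<\rho<\sigma<2m^2\rho\}$. For each $n$, Proposition \ref{laminate} gives $\Psi\in C_c^\infty((0,1)^2)$ such that $(\rho,\sigma)=(1+\Psi_{xx},m+2\Psi_t)$ takes values in $\CCC$, and $\rho=2^n$ on an open set $S$ with $|S|\ge\lambda^{2n}$. Take a smooth $\varphi\ge0$ supported in $S$, with $\iint\varphi^p<1$ and $\iint\varphi\ge\frac12|S|^{1-1/p}$. Then
\[
\iint\varphi\rho\ge\tfrac12\big(2\lambda^{2(1-1/p)}\big)^n .
\]
Fix a smooth non-zero function $\zeta:I\to[0,1]$ vanishing near the ends of $I$, and choose $n$ so that $\int_I\zeta^2\cdot\iint\varphi\rho>3$.

Extend $\Psi,\rho,\sigma,\varphi$ with period $1$ in both variables. For a continuous doubly periodic $F$ and an integer $N$, let $F^N(t,x)=F(N^4t+Nx,N^2x)$. As $N\to\infty$,
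\begin{equation}\label{equi}
\int_0^xF^N(t,y)\,dy\to x\iint F\qquad\text{uniformly in }t\in\RR,\ x\in[0,1].
\end{equation}
Indeed, a non-constant Fourier mode $F$ gives an $x$-frequency $kN+lN^2$ whose modulus tends to infinity, and general $F$ follows by uniform approximation. Define
\begin{gather*}
\Phi=N^{-4}\zeta\Psi^N,\qquad\varrho=1+\Phi_{xx},\qquad b=\zeta\varphi^N,\\
H(t,x)=\int_0^xb\varrho\,dy-x\int_0^1b\varrho\,dy,\qquad\varsigma=m+2\Phi_t+2H .
\end{gather*}
These functions are smooth and have period $1$ in $x$. By the chain rule and \eqref{equi}, we have $H\to0$ and
\[
(\varrho,\varsigma)=(1-\zeta)(1,m)+\zeta(\rho^N,\sigma^N)+o(1),
\]
both uniformly. The main term lies in a fixed compact subset of the open convex cone $\CCC$. So, for large $N$, we have $\varrho>0$ and $a:=\varsigma/\varrho\in(1,2m^2)$. By \eqref{equi}, for large $N$ we also have
\[
\sup_t\|b(t)\|_p\le1,\qquad\kappa:=\int_I\int_0^1b\varrho\,dx\,dt\ge3 .
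\]
Fix such an $N$. Since $H_{xx}=(b\varrho)_x$,
\[
\tfrac12(a\varrho)_{xx}-(b\varrho)_x=\Phi_{txx}=\varrho_t,\qquad\varrho(t_0,\cdot)=1 .
\]
Thus $\varrho$ is the density modulo $1$ of the diffusion started from the uniform law at time $t_0$.

Let $U(r,x)$ be the mean of $\int_r^{t_1}b(t,X_t)dt$ under $P_{r,x}$. The function $x+U(r,x)$ is the mean of $X_{t_1}$, so it is non-decreasing in $x$. The periodic function $U(r,\cdot)$ therefore has oscillation at most $1$. Its average against $\varrho(r,\cdot)$ is at most $\kappa$, with equality at $r=t_0$. Hence $U\le\kappa+1$ and $U(t_0,\cdot)\ge\kappa-1\ge(\kappa+1)/2$. For $A=\int_Ib(t,X_t)dt$ under $P_{t_0,x}$, the Markov property gives
\[
\EE A^2=2\EE\int_Ib(t,X_t)U(t,X_t)\,dt\le2(\kappa+1)^2 .
\]
As $\EE A\ge2$, the Paley--Zygmund inequality gives $\PP(A\ge1)\ge(\EE A)^2/(4\EE A^2)\ge1/32$.
\end{proof}

\begin{proof}[Proof of part (c)]
We may assume that $p>1$, since the spaces decrease as $p$ increases. Use Proposition \ref{block} on each interval $I_k=[-2^{-k},-2^{-k-1}]$, $k\ge0$, and let $(a,b)=(m,0)$ elsewhere. Then $a$ is elliptic, $b\in L^\infty_tL^p_x$, and both are smooth for $t<0$. So the law of a solution from $(s,x)$, $s<0$, is determined on $[s,0)$. For all large $k$, we have $\int_{I_k}b(t,X_t)dt\ge1$ with conditional probability at least $1/32$ given the past. By the conditional Borel--Cantelli lemma, $\int_s^0b(t,X_t)dt=\infty$ almost surely. The martingale part converges at time $0$, so $X_t\to\infty$ as $t\uparrow0$. Hence no solution exists.
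\end{proof}

\section{Appendix}

The first three propositions were used in Section \ref{diffusions}, and the last in Section \ref{examples}.

\begin{prop}\label{occupation}
Let $a$ be elliptic, let $b\in L^2_tL^2_x$, and let $X$ solve \eqref{sde} from $(s,x)$. For $t=s+\ell$, put $B=\EE\int_s^t|b(r,X_r)|dr$. Then $B<\infty$, and $X_r$ modulo $1$ has a density $\rho_r$ for almost every $r$, with
\[
\|\rho\|^2\le C(\ell^{1/2}+B),\qquad\|\rho\|\le C(\ell^{1/4}+\|b\|).
\]
Here the norms are those of $L^2([s,t]\times[0,1])$, and $C$ depends only on $a_*$, $a^*$ and an upper bound for $\ell$. In particular, $\EE\int_s^t|k(r,X_r)|dr\le\|\rho\|\|k\|$ whenever $|k|$ is periodic in $x$.
\end{prop}

\begin{proof}
Let $\tau$ be the minimum of $t$ and the first time at which $\int_s^\cdot|b(r,X_r)|dr$ reaches $K$. Put $B_K=\EE\int_s^\tau|b(r,X_r)|dr\le K$. Let $\rho^K_r$ be the law of $X_r$ modulo $1$, restricted to $\{r<\tau\}$. Take an independent copy $(\tilde X,\tilde\tau)$, and put $D=X-\tilde X$ and $\sigma=\tau\wedge\tilde\tau$.

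Let $j_\epsilon$ be an even, smooth, non-negative approximate identity on the circle. Let $f$ be periodic with $f''=j_\epsilon*j_\epsilon-1$, so that $|f'|\le1$. It\^o's formula for $f(D)$ gives
\[
a_*\EE\int_s^\sigma j_\epsilon*j_\epsilon(D_r)\,dr\le\EE|D_\sigma|+2B_K+a^*\ell\le(2a^*\ell)^{1/2}+4B_K+a^*\ell .
\]
The left side equals $a_*\|j_\epsilon*\rho^K\|^2$. Letting $\epsilon\to0$, we find that $\rho^K$ has a density with $\|\rho^K\|^2\le C(\ell^{1/2}+B_K)<\infty$. Also $B_K\le\|b\|\|\rho^K\|$, so $\|\rho^K\|\le C(\ell^{1/4}+\|b\|)$. Now let $K\to\infty$ and use monotone convergence.
\end{proof}

\begin{prop}\label{compact}
Let $a_n$ and $a$ be elliptic with common bounds, and let $a_n\to a$ and $b_n\to b$ in $L^2_tL^2_x$. Let $X^n$ solve \eqref{sde} with coefficients $(a_n,b_n)$ from $(s_n,x_n)\to(s,x)$. Then the laws of the $X^n$ are tight, and every limit solves \eqref{sde} with coefficients $(a,b)$ from $(s,x)$.
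\end{prop}

\begin{proof}
Work on a bounded time interval. Proposition \ref{occupation} gives $\EE\int|k(r,X^n_r)|dr\le C\|k\|$, with $C$ independent of $n$. Given $\delta>0$, choose continuous $\tilde a$ and $\tilde b$ within $\delta$ of $a$ and $b$ in $L^2$. For large $n$, the drift part of $X^n$ is within $2C\delta$, in mean uniform distance, of the process $\int\tilde b(r,X^n_r)dr$, which is Lipschitz uniformly in $n$. The martingale parts have bounded diffusivity. This gives tightness.

The occupation bound passes to any limit $X$, first for continuous $k$ and hence for Borel $k$. For $f\in C_c^\infty(\RR)$, the process $f(X^n)-\int(\frac12a_nf''+b_nf')(r,X^n_r)dr$ is a martingale. In the identities which express this, replace $(a_n,b_n)$ by $(\tilde a,\tilde b)$, pass to the weak limit, and then replace $(\tilde a,\tilde b)$ by $(a,b)$. Each replacement costs $O(\delta)$. So $X$ solves the martingale problem for $(a,b)$, which is equivalent to \eqref{sde}.
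\end{proof}

\begin{prop}\label{energy}
Let $a$ be elliptic and $b\in\BBB$. Then \eqref{weq} and \eqref{veq} have unique weak solutions, $J\in L^2_tL^2_x$, and \eqref{remainder} and \eqref{pairing} hold.
\end{prop}

\begin{proof}
For $f\in H^1_\theta$ we have $\|f\|_\infty^2\le\|f\|_2^2+2\|f\|_2\|f'\|_2$. So, for each $\delta>0$,
\begin{equation}\label{form}
\|b(r)f\|_2^2\le\delta\|f'\|_2^2+\gamma_\delta(r)\|f\|_2^2,\qquad\gamma_\delta=2\|b_1\|_\infty^2+2\|b_2\|_2^2+4\delta^{-1}\|b_2\|_2^4,
\end{equation}
and $\gamma_\delta$ is locally integrable. The Galerkin approximations $\partial_rw_N=\Pi_N(\AAA_rw_N+F)$, $w_N(s)=\Pi_Nh$, are linear differential equations with integrable coefficients. By \eqref{form} with $\delta$ small,
\[
\frac{d}{dr}\|w_N\|_2^2+\frac{a_*}2\|w_N'\|_2^2\le C(1+\gamma_\delta)\|w_N\|_2^2+C\|F\|_{H^{-1}}^2 .
\]
Gronwall's inequality bounds $w_N$ in $L^\infty([s,t];L^2_\theta)\cap L^2([s,t];H^1_\theta)$, and any weak limit solves \eqref{weq}. Its Fourier coefficients are absolutely continuous in time, so it is weakly continuous. The same argument, run backwards in time, solves \eqref{veq}.

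For any weak solution $v$, \eqref{form} gives $bv\in L^2_tL^2_x$, and so $J\in L^2_tL^2_x$. Applying \eqref{form} to $v-\Pi_Nv$ and using dominated convergence gives \eqref{remainder}. For any weak solution $w$, the function $\langle w,\Pi_Nv\rangle$ is absolutely continuous, with
\[
\frac{d}{dr}\langle w,\Pi_Nv\rangle=-\langle w',R_N\rangle+\langle F,\Pi_Nv\rangle .
\]
Integrating and letting $N\to\infty$ gives \eqref{pairing}. That identity holds on every subinterval and for every pair of weak solutions, so existence for each equation gives uniqueness for the other.
\end{proof}

The following is a variant of the construction of Dong and Li \cite[Section 4]{DL}.

\begin{prop}\label{laminate}
Let $m>1$ and $0<\lambda<(m-1)/(2m-1)$, and let $\CCC=\{(\rho,\sigma):0<\rho<\sigma<2m^2\rho\}$. For each $n$ there is $\Psi\in C_c^\infty((0,1)^2)$ such that $(1+\Psi_{xx},m+2\Psi_t)$ takes values in $\CCC$, and equals $2^n(1,m)$ on an open set of area at least $\lambda^{2n}$.
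\end{prop}

\begin{proof}
Write $D\Psi=(\Psi_{xx},2\Psi_t)$. Suppose that $z_0,z_1\in\CCC$ differ in just one coordinate, and that $z=\lambda'z_1+(1-\lambda')z_0$ with $\lambda<\lambda'<1$. We claim that, for any open rectangle $R$, there is $\Psi\in C_c^\infty(R)$ such that $z+D\Psi\in\CCC$ everywhere, and $z+D\Psi=z_1$ on finitely many disjoint open rectangles of total area at least $\lambda|R|$.

Let $e$ be the unit vector of the coordinate in which $z_0$ and $z_1$ differ. Choose a smooth function $G$ with period $1$ and mean zero, such that $z+Ge$ stays in the segment $[z_0,z_1]$ and equals $z_1$ on an interval of length greater than $\lambda$. Choose a cutoff $\zeta\in C_c^\infty(R)$, with values in $[0,1]$, equal to $1$ on a rectangle $R'$ which fills nearly all of $R$. If $e=(1,0)$, put $\Psi=N^{-2}\zeta g(Nx)$, where $g$ is periodic and $g''=G$. If $e=(0,1)$, put $\Psi=N^{-1}\zeta g(Nt)$, where $g$ is periodic and $2g'=G$. In both cases $D\Psi=\zeta G(N\cdot)e+O(1/N)$, with no error on $R'$. The segment is a compact subset of $\CCC$, so the claim holds for large $N$.

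The claim applies with $z=(1,m)$, $z_1=(1,2m)$ and $z_0=(1,1+\epsilon)$. It also applies with $z=(1,2m)$, $z_1=(2,2m)$ and $z_0=(1/m+\epsilon,2m)$. Indeed, in both cases $\lambda'\to(m-1)/(2m-1)$ as $\epsilon\downarrow0$. As $\CCC$ is a cone, the claim applies to positive multiples of these triples too. Starting from the unit square, perform the two steps alternately, $2n$ steps in all, each time on the rectangles produced by the previous step. The sum of the perturbations is the required $\Psi$.
\end{proof}

\end{document}
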